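\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fix}{Fix}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Full automorphism groups of doubly-even self-dual binary codes.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
G\"unther and Nebe gave three conditions that decide whether a permutation group is contained in the automorphism group of a doubly-even self-dual binary code. We show that equality requires a fourth condition, and that the four conditions characterize the full automorphism groups among the groups with sufficiently many regular orbits. For semiregular groups of large degree three orbits are enough, and this number is best possible. In particular every finite group $G$ is the full automorphism group of a doubly-even self-dual code, of length $8|G|$ if $|G|$ is large.
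\end{abstract}

\section{Introduction.}

Doubly-even self-dual binary codes, also called Type II codes, are often constructed by prescribing a group of automorphisms. G\"unther and Nebe \cite{GN} proved that a group $G\le\Sym_n$ fixes a Type II code if and only if
\begin{itemize}
\item[(a)] $n$ is divisible by $8$,
\item[(b)] each self-dual simple $\F_2G$-module has even multiplicity as a composition factor of $\F_2^n$, and
\item[(c)] $G\le\Alt_n$.
\end{itemize}
The case of regular groups goes back to \cite{ST} and \cite{MW}. Later Jin and Fan \cite{JF} reduced (b) to a test on certain elements of odd order, and Bayer-Fluckiger and Taelman \cite{BT} studied the analogous question for even unimodular lattices.

These results concern the inclusion $G\le\Aut(C)$. They guarantee equality only for groups that are maximal subject to the conditions. At the other extreme, almost all self-dual codes have trivial group \cite{OP}, and without self-duality every abstract finite group occurs \cite{Ph}.

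This paper treats the equality $G=\Aut(C)$. The fixed points of the involutions of $G$ determine a permutation group $K(G)$ that acts on every $G$-invariant self-dual code (Definition \ref{K}). So equality also requires
\begin{itemize}
\item[(d)] $K(G)\le G$.
\end{itemize}
Theorem \ref{main} shows that there is no further obstruction once the number of regular orbits exceeds a bound that depends only on the abstract group. For groups of prime order and for semiregular groups this bound is an absolute constant. Theorem \ref{three} finds the best constant for semiregular groups of large degree: with at least three orbits, (a) and (c) are necessary and sufficient for $G=\Aut(C)$. With one or two orbits there are infinitely many exceptions. The corresponding problem for semiregular groups and graphs is solved in \cite{DFS}.

Section \ref{codes} introduces $K(G)$. Section \ref{build} constructs invariant codes in which the words of small weight are confined to a prescribed subcode. Sections \ref{many} and \ref{few} choose this subcode for many and for few orbits. The main theorems follow in Section \ref{results}.

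\section{Codes and involutions.}\label{codes}

All groups and sets are finite, and groups act on the right. Subsets of $\Omega$ are identified with vectors in $\F_2^\Omega$. We write $|x|$ for the weight and $x\cdot y$ for the standard inner product. A code is uniquely the direct sum of nonzero indecomposable codes with disjoint supports, its \emph{components}, and its automorphisms permute them. Let $C^{[L]}$ be the span of the words of weight at most $L$ in $C$. This subcode is fixed by $\Aut(C)$, and its formation commutes with direct sums.

Two orbits have the same \emph{type} if they are isomorphic $G$-sets. An action is \emph{semiregular} if all its orbits are regular. We use the following result.

\begin{theorem}[{\cite[Theorems 2.1 and 5.2]{GN}}]\label{GNthm}
A group $G\le\Sym_n$ fixes a self-dual code if and only if (b) holds. It fixes a Type II code if and only if (a), (b) and (c) hold.
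\end{theorem}

\begin{definition}\label{K}
For a self-orthogonal code $A\le\F_2^\Omega$ let
$$K(A):=\{\pi\in\Sym(\Omega)\mid x\pi+x\in A\text{ for all }x\in A^\perp\}$$
be the kernel of the action of $\Aut(A)$ on $A^\perp/A$. For a $G$-set $\Omega$ let $F(\Omega)$ be the span of the sets $\Fix_\Omega(t)$, where $t$ runs through the elements of order $2$ in $G$. If $G\le\Sym(\Omega)$ satisfies (b), put $K(G):=K(F(\Omega))$.
\end{definition}

The first assertion of the next lemma is due to Chigira, Harada and Kitazume \cite{CHK}. It shows that $F(\Omega)$ is self-orthogonal when (b) holds.

\begin{lemma}\label{nec}
Let $G\le\Sym(\Omega)$ fix the self-dual code $C$. Then $F(\Omega)\le C$, and $GK(G)$ is a subgroup of $\Aut(C)$.
\end{lemma}

\begin{proof}
For an involution $t$ and any vector $x$ we have $x\cdot xt=x\cdot\Fix_\Omega(t)$. Hence $F(\Omega)\le C^\perp=C\le F(\Omega)^\perp$. The group $K(G)$ fixes all codes between $F(\Omega)$ and its dual, and it is normalized by $G$.
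\end{proof}

Condition (d) is independent of the others, however many regular orbits there are. An involution with $4$ fixed points and $4j+2$ transpositions generates a group $G$ that satisfies (a), (b) and (c). But $K(G)$ contains the Klein four group on the fixed points.

\begin{lemma}\label{twins}
Let $G\le\Sym(\Omega)$ satisfy (b).
\begin{itemize}
\item[(i)] $K(G)$ fixes pointwise every regular orbit, and every orbit whose type occurs at least five times.
\item[(ii)] Let $\Omega'$ arise from $\Omega$ by deleting orbits, such that at least five orbits of each deleted type remain and $F(\Omega')$ is self-orthogonal. Then $K(F(\Omega'))\le K(G)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $F=F(\Omega)$ and $\pi\in K(G)$. A point $\omega$ of a regular orbit lies in no word of $F$. So $\{\omega\}\in F^\perp$, and $\{\omega\pi\}+\{\omega\}\in F$ forces $\omega\pi=\omega$.

In the second case the given point is one of five points with the same stabilizer. Each word of $F$ contains all of them or none. Any $2$-subset $x$ of these points lies in $F^\perp$. The word $x\pi+x\in F$ has weight at most $4$, so it avoids $x$, and thus $x\pi=x$. Hence all five points are fixed.

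(ii) Let $\pi\in K(F(\Omega'))$ and $x\in F^\perp$. Replace each deleted point of $x$ by a point of $\Omega'$ with the same stabilizer, adding modulo $2$. This gives $x'\in F(\Omega')^\perp$. By (i),
$$x\pi+x=x'\pi+x'=\sum_{t\in I}\Fix_{\Omega'}(t)$$
for some set $I$ of involutions. This word avoids the fixed points of $\pi$, hence all orbits of a deleted type. So it equals $\sum_{t\in I}\Fix_\Omega(t)\in F$.
\end{proof}

In particular, if $G$ has a regular orbit, then (d) means that $K(G)=1$.

\section{Building up invariant codes.}\label{build}

We need an equivariant form of the building-up construction for self-dual codes (see \cite{Kim}), in which many pairs of coordinates are added at once.

Let $X$ be a $G$-set, $P$ a nonempty semiregular $G$-set and $B\le\F_2^X$ a $G$-invariant self-dual code. Let $a_p\in\F_2^X$, for $p\in P$, be vectors with $a_{pg}=a_pg$. Vectors on $X\sqcup(P\times\{0,1\})$ are written as $(z\,|\,x_0\,|\,x_1)$ with $x_0,x_1\in\F_2^P$. Put
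$$\alpha(z):=(a_p\cdot z)_{p\in P}\quad(z\in\F_2^X),\qquad Y:=\{(y\,|\,\alpha(y)\,|\,\alpha(y))\mid y\in B\}.$$
To extend $Y$ to a Type II code we assume the following.
\begin{itemize}
\item[(H1)] Each $a_p$ has odd weight and lies in $F(X)^\perp$.
\item[(H2)] $|y|/2\equiv y\cdot\sum_pa_p\pmod 2$ for all $y\in B$.
\item[(H3)] $|X|+2|P|$ is divisible by $8$.
\end{itemize}
Consider the $G$-invariant matrices $U=(u_{pq})\in\F_2^{P\times P}$ with zero diagonal and $u_{pq}+u_{qp}=a_p\cdot a_q$ for $p\ne q$. Writing $u_p$ for the rows of $U$, put
$$v_p:=(a_p\,|\,u_p+\{p\}\,|\,u_p),\qquad C_U:=Y+\langle v_p\mid p\in P\rangle.$$
The words of $C_U$ with $x_0=x_1$ are exactly those of $Y$. We call such a matrix $U$ \emph{admissible} if $C_U$ is of Type II. Simple graphs on $P$ are identified with their adjacency matrices, and a graph is \emph{even} if all its degrees are even.

\begin{lemma}\label{adm}
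There is an admissible $U$. For such $U$ the code $C_U$ is $G$-invariant, and $U+E$ is admissible for every even $G$-invariant graph $E$.
\end{lemma}

\begin{proof}
An element $t\in G$ that interchanges two points $p,q\in P$ is an involution. Then $a_p\cdot a_q=a_p\cdot\Fix_X(t)=0$ by (H1). So the equations for $U$ have an invariant solution. For any such solution $C_U$ is $G$-invariant of dimension $|X|/2+|P|$. Each $v_p$ is orthogonal to $Y$, and
$$v_p\cdot v_q=a_p\cdot a_q+u_{pq}+u_{qp}+\delta_{pq}=0.$$
Hence $C_U$ is self-dual. By (H2) the code $Y$ is doubly-even. So $U$ is admissible if and only if all the weights $|v_p|=|a_p|+1+2|u_p|$ are divisible by $4$. Adding an invariant graph to $U$ changes $|v_p|$ modulo $4$ by twice the degree of $p$. This proves the last assertion.

Call an orbit on $P$ bad if $|v_p|\equiv2\pmod4$ on it. If $|G|$ is even, every orbit carries an invariant perfect matching, and adding these removes all bad orbits. If $|G|$ is odd, invariant matchings between two orbits remove the bad orbits in pairs. Suppose that one bad orbit $P_1$ remains. Then $s:=(0\,|\,P_1\,|\,P_1)$ satisfies $s\cdot c\equiv|c|/2\pmod2$ for all $c\in C_U$. The weight of such a shadow vector is congruent to half the length modulo $4$ \cite[Theorem 5]{CS}. Since $|s|=2|G|$, this contradicts (H3).
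\end{proof}

\begin{lemma}\label{short}
Let $U$ be admissible, and let $\mathcal E$ be a vector space of even $G$-invariant graphs such that $\dim(x\mathcal E)\ge\rho$ for all $x\in\F_2^P$ with $1\le|x|\le L$. Let
$$W:=\{\alpha(z)\mid z\in B+\langle a_p\mid p\in P\rangle,\ |z|\le L\}.$$
If $(|P|+1)^{2L}|W|<2^\rho$, then $C_{U+E}^{[L]}=Y^{[L]}$ for some $E\in\mathcal E$.
\end{lemma}

\begin{proof}
A word of $C_{U+E}$ outside $Y$ has the form $(z\,|\,x'+x\,|\,x')$ with $x\ne0$ and
$$x'=x(U+E)+\alpha(z)+\sum_{p\in x}\alpha(a_p).$$
If its weight is at most $L$, then $|x|,|x'|\le L$ and $\alpha(z)\in W$. For each of the at most $(|P|+1)^{2L}|W|$ triples $(x,x',\alpha(z))$ the equation prescribes $xE$. So it holds for a proportion at most $2^{-\rho}$ of the graphs in $\mathcal E$.
\end{proof}

To estimate $\rho$ we use a simple remark. If a family of vectors of weight at most $2L$ covers $N$ points, then its span has dimension at least $N/(2L)$, because a basis chosen from the family covers the same points.

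Call a permutation $\pi$ of $X\sqcup(P\times\{0,1\})$ \emph{compatible} if it fixes the set $X$ and permutes the pairs $\{p\}\times\{0,1\}$. We then write $(p,0)\pi=(p\pi,\varepsilon_p)$.

\begin{lemma}\label{aut}
\begin{itemize}
\item[(i)] Suppose that $B$ has no word of weight $2$, that the $a_p$ are distinct and of weight at least $2$, and that $a_p$ is the only vector of least weight in $a_p+B$. Then every $\pi\in\Aut(Y)$ is compatible, fixes $B$, and satisfies $a_p\pi=a_{p\pi}$. This does not require (H1)--(H3).
\item[(ii)] If $\pi\in\Aut(C_U)$ is compatible, then for all $p\in P$
\begin{equation}\label{key}
a_p\pi+a_{p\pi}\in B,\qquad \alpha(a_p\pi+a_{p\pi})=u_p\pi+u_{p\pi}+\varepsilon_p\{p\pi\}.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(i) The coordinates are linear forms on $Y\cong B$, that is, elements of $\F_2^X/B$. A point $\omega\in X$ gives $\{\omega\}+B$, and $(p,0)$ and $(p,1)$ both give $a_p+B$. By assumption there are no other coincidences, so $\pi$ is compatible. It fixes the projection $B$ of $Y$ and maps $a_p+B$ to $a_{p\pi}+B$. Now compare the vectors of least weight.

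(ii) The word $v_p\pi+v_{p\pi}\in C_U$ has $x_0=x_1$ and therefore lies in $Y$.
\end{proof}

\section{Many regular orbits.}\label{many}

In this section $L:=44$. For $m\ge8$ divide $\Z/8m\Z$ into $m$ \emph{blocks} of size $8$ as follows. Start with the residue classes modulo $m$, and move the points $1,2,3$ into the classes of $2,3,1$ respectively. Any three consecutive points lie in different blocks. Let $B_0$ be a direct sum of extended Hamming $[8,4,4]$ codes, one on each block. For $1\le i\le8m$ put
$$s_i:=\{i,i+1,i+2\},\qquad s_{8m+i}:=\{i,i+1\}.$$
Every point lies in exactly five of these $16m$ sets. Let $Y(m)$ be the code $Y$ of length $40m$ formed from $B_0$ and the $s_i$, with the trivial group acting.

\begin{lemma}\label{seed}
$Y(m)$ has full support, is indecomposable, and is spanned by words of weight at most $L$. Its automorphisms fix each point of $\Z/8m\Z$ and each pair $\{i\}\times\{0,1\}$. In particular $\Aut(Y(m))$ has $24m$ orbits.
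\end{lemma}

\begin{proof}
The words of weight $4$ span $B_0$ and give words of weight at most $4+2\cdot20=L$. In a decomposition of $Y(m)$ each block lies on one side. The projection onto $B_0$ is injective, so the same side contains the pairs for all $s_i$ that meet the block. These sets connect all blocks, and the first assertion follows.

Each $s_i$ meets each block at most once, so Lemma \ref{aut}(i) applies. An automorphism therefore induces a symmetry of the $8m$-gon that permutes the blocks. It also permutes the residue classes, and each block shares at least seven points with its class. So it fixes the set $\{1,2,3\}$ of moved points, and it is the identity or $i\mapsto4-i$. The second map sends the points $1$ and $m+2$ of one block to the points $3$ and $2-m$ of different blocks, so it is excluded.
\end{proof}

\begin{proposition}\label{core}
There is an absolute integer constant $c_1\ge8$ with the following property. Let $G$ act on $X_2$, and let $A$ and $B_2$ be $G$-invariant codes on $X_2$ with $F(X_2)\le A\le B_2$ and $B_2$ of Type II. Suppose that the module $A^\perp/A$ is generated by the classes of $d\ge1$ vectors of odd weight. Let $m\ge c_1d$, and suppose that no component of $A^{[L]}$ is equivalent to $Y(m)$.

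Then the union of $X_2$ with $40m$ further regular orbits carries a $G$-invariant Type II code $C$ with
$$\Aut(C)\le GK(A),\qquad C\cap\F_2^{X_2}=A,\qquad C^{[L]}=A^{[L]}\oplus Y(m)^{|G|}.$$
\end{proposition}

\begin{proof}
\emph{The data.} Put $X_1:=\Z/8m\Z\times G$, $X:=X_1\sqcup X_2$ and $P:=\{1,\dots,16m\}\times G$. Let $B:=B_0^{|G|}\oplus B_2$ and
$$a_{(i,g)}:=s_i\times\{g\}+b_ig.$$
Here $b_i=0$ for $i\le8m$, while $b_{8m+1},\dots,b_{16m}$ lists the $d$ generators, each an even number of times and at least $6L$ times. This is possible for $c_1\ge L$. Conditions (H1) and (H3) are clear. Condition (H2) holds because $B$ is of Type II and $\sum_pa_p=X_1\in B$.

The inner product on $A^\perp/A$ is non-degenerate. So for $z\in A^\perp\le\F_2^{X_2}$,
\begin{equation}\label{gap}
\alpha(z)=0\ \text{ if }z\in A,\qquad|\alpha(z)|\ge6L\ \text{ if }z\notin A.
\end{equation}
This gives $C_U\cap\F_2^{X_2}=A$ for every $U$. Suppose that $y=y_1+y_2\in B$, with $y_i\subseteq X_i$, gives a word of weight at most $L$ in $Y$. Then $|\alpha(y_1)|\le5L$ and $|\alpha(y)|\le L/2$, so $y_2\in A$ by \eqref{gap}. Hence $Y^{[L]}=A^{[L]}\oplus Y(m)^{|G|}$.

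\emph{The choice of $U$.} By Babai \cite{Ba}, every finite group other than $C_2^2$, $C_2^3$, $C_2^4$, $C_3^2$ and $Q_8$ has a Cayley digraph whose only automorphisms are the right multiplications. The five exceptions have at most four generators. So there are always subsets $R_1,\dots,R_4$ of $G$ such that only the right multiplications preserve all four relations $hg^{-1}\in R_i$.

For $p,q,q'$ in three different orbits let $E(p,q,q')$ be the union of the $G$-translates of the triangle on $p,q,q'$. These translates are disjoint, so the graph is even. By adding graphs $E((5,1),(i,h),(6,1))$ to an admissible matrix we arrange that
\begin{equation}\label{cay}
u_{(5,g),(i,h)}=1\iff hg^{-1}\in R_i\qquad(1\le i\le4).
\end{equation}
Let $\mathcal E$ consist of the even invariant graphs with no edge inside $\{1,\dots,5\}\times G$. Adding such a graph preserves \eqref{cay}.

Let $1\le|x|\le L$ and $p\in x$. At least $16m-L-5$ orbits avoid $x$ and are not among the first five. If $q$ and $q'$ lie in two different such orbits, then $E(p,q,q')\in\mathcal E$, and $xE(p,q,q')$ contains $q$ and has weight at most $2L$. With $N:=|P|=16m|G|$ we obtain
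$$\dim(x\mathcal E)\ge\frac{(16m-L-5)|G|}{2L}\ge\frac N{4L}.$$
The $X_2$-part of a vector in $B+\langle a_p\mid p\in P\rangle$ lies in $A^\perp$, and $\alpha$ vanishes on $A$. Hence $|W|\le(N+1)^L2^{d|G|}$. So Lemma \ref{short} applies provided that
$$3L\log_2(N+1)+\frac N{16c_1}<\frac N{4L}.$$
As $N\ge16c_1$, this holds for a suitable absolute constant $c_1$. We obtain a Type II code $C=C_U$ that satisfies \eqref{cay} and $C^{[L]}=Y^{[L]}$.

\emph{The automorphisms.} Let $\pi\in\Aut(C)$. It permutes the components of $C^{[L]}$ that are equivalent to $Y(m)$, and these are the $|G|$ given copies. By Lemma \ref{seed}, $\pi$ is compatible and acts on both $X_1$ and $P$ by $(i,g)\mapsto(i,g\tau)$, for a single $\tau\in\Sym(G)$.

For $p=(5,g)$ we have $a_p\pi=a_{p\pi}$, so \eqref{key} gives $u_{pq}=u_{p\pi,q\pi}$ for all $q\ne p$. By \eqref{cay}, $\tau$ is a right multiplication. After multiplying $\pi$ by an element of $G$ we may assume that $\tau=1$.

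Now \eqref{key} says that $z_p:=a_p\pi+a_p$ lies in $B_2\le A^\perp$ and that $\alpha(z_p)=\varepsilon_p\{p\}$. By \eqref{gap}, $z_p\in A$ and $\varepsilon_p=0$. Thus $\pi$ moves only points of $X_2$. It fixes $A=C\cap\F_2^{X_2}$ and all the classes $b_ig+A$, which span $A^\perp/A$. Hence $\pi\in K(A)$.
\end{proof}

\begin{corollary}\label{rigid}
For $m\ge8c_1$ there is an indecomposable Type II code $Q(m)$ of length $40m+8$ with trivial automorphism group. It has a subcode $Q_0(m)$ of codimension $1$ that contains the all ones vector and satisfies $Q_0(m)^{[L]}=Y(m)$.
\end{corollary}

\begin{proof}
Apply Proposition \ref{core} with $G=1$, $|X_2|=d=8$ and $A=0$. In a decomposition of the resulting code one summand contains $Y(m)$. The other is then supported on $X_2$ and hence is zero. The subcode exists because $\dim Y(m)+1=4m+1<20m+4$.
\end{proof}

\section{Few regular orbits.}\label{few}

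In this section $k\ge3$ is fixed, implied constants depend only on $k$, and $|G|$ is sufficiently large. We assume that $8$ divides $k|G|$ and, if $k$ is odd, that the Sylow $2$-subgroups of $G$ are not cyclic.

\begin{proposition}\label{bounded}
The union of $k$ regular $G$-orbits carries a Type II code $C$ with $\Aut(C)=G$.
\end{proposition}

The next three lemmas provide the code $B$, the vectors $a_p$ and the estimate needed for Lemma \ref{short}. On $X=\{1,\dots,j\}\times G$ write $X^l:=\{l\}\times G$.

\begin{lemma}\label{base}
One can write $k=j+2r$ with $j\le4$ and $r\ge1$ so that $X$ carries a $G$-invariant self-dual code $B$ with the following properties.
\begin{itemize}
\item[(i)] $B$ has no word of weight $2$. It is spanned by a union $\mathcal B$ of $O(1)$ orbits of words of weight $O(1)$.
\item[(ii)] There are $l_1,\dots,l_r$ with $|y|/2\equiv y\cdot(X^{l_1}+\dots+X^{l_r})\pmod2$ for all $y\in B$.
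\end{itemize}
\end{lemma}

\begin{proof}
Let $k$ be odd, and take $j=1$. A non-cyclic $2$-group contains $C_2^2$ or $Q_8$, so $G$ has a non-cyclic subgroup $H$ of order $8$. By Theorem \ref{GNthm} the regular action of $H$ fixes a Type II code. Its translates on the cosets $Hg$ span the required $B$, and both sides of (ii) vanish.

Now let $k$ be even. If $|G|$ is even, take $j=2$ and a subgroup $H$ of order $2$. If $|G|$ is odd, take $j=4$ and $H=1$. Let $\Lambda$ be the set of cosets $Hg$. The fibres $X_\lambda:=\{1,\dots,j\}\times\lambda$, for $\lambda\in\Lambda$, have four points. Define
$$\begin{array}{lll}
e_\lambda:=\{1\}\times\lambda,&f_\lambda:=\{1,2\}\times\{g\}\text{ for some }g\in\lambda&\text{if }j=2,\\
e_\lambda:=\{1,2\}\times\lambda,&f_\lambda:=\{1,3\}\times\lambda&\text{if }j=4.
\end{array}$$
Take a $G$-invariant graph on $\Lambda$ of degree $\delta$, where $1\le\delta\le8$, and let
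$$\beta_\lambda:=f_\lambda+\sum_{\kappa\sim\lambda}e_\kappa,\qquad\mathcal B:=\{X_\lambda,\ \beta_\lambda,\ \beta_\lambda+X_\lambda\mid\lambda\in\Lambda\}.$$
This is the usual passage from a code over the Klein four group to a binary code (see \cite{Ho}). The set $\mathcal B$ is $G$-invariant and its words are mutually orthogonal. Its span $B$ has dimension $2|\Lambda|$, so it is self-dual. A word of weight $2$ in $B$ would lie in one fibre $X_\lambda$ and be orthogonal to both $e_\lambda$ and $f_\lambda$, which is impossible.

Put $e:=\sum_\lambda e_\lambda$. Then $|y|/2\equiv(1+\delta)\,y\cdot e\pmod 2$ holds on $\mathcal B$, and hence on $B$. It remains to choose the graph.

If $j=4$, then $8\mid k$, $r$ is even and $e=X^1+X^2$. Take a Cayley graph of degree $2$, and put $l_1=2$ and $l_2=\dots=l_r=1$.

If $j=2$, then $e=X^1$. We put all $l_i=1$ and need $\delta\equiv r+1\pmod2$. For even $r$ the order of $G$ is divisible by $4$, and a subgroup of order $4$ containing $H$ gives an invariant perfect matching on $\Lambda$. For odd $r$ note that the orbits of $G$ on the $2$-subsets of $\Lambda$ are regular graphs of degree at most $4$, and that there are at least two of them. Take one of even degree, or the union of two of odd degree.
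\end{proof}

In the next proof the generators of $G$ are recognized by how often small configurations occur. This idea is adapted from the counting of triangles in Cayley graphs by Leemann and de la Salle \cite{LS}.

\begin{lemma}\label{sets}
Let $\Gamma$ be a $G$-invariant graph on $X$ with degrees $O(1)$. Then $\Gamma$ has independent sets $S_1,\dots,S_r$ of distinct sizes, with $3\le|S_i|=O(\log^2|G|)$, such that for each $i$
\begin{itemize}
\item[(i)] $|S_i\cap X^l|$ is odd if and only if $l=l_i$,
\item[(ii)] the translates $S_ig$, for $g\in G$, are distinct,
\item[(iii)] every permutation of $X$ that permutes these translates lies in $G$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\omega_1,\dots,\omega_D$ be the points $(l,1)$ for $1\le l\le j$, together with the points $(1,h)$ for $h$ in an irredundant generating set of $G$. Then $D=O(\log|G|)$. Put
$$T:=\{(1,t_1),(1,t_2),(1,t_3)\},\quad T_\nu:=T\cup\{\omega_\nu\},\quad M_\nu:=8+\nu,\quad M:=\sum_{\nu=1}^DM_\nu.$$
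The set $S=S_i$ is the union of the following \emph{pieces}: $M_\nu$ sets $T_\nu u$ for each $\nu$, then $4M+2i$ sets $Tu$, and finally at most four single points $(l,u)$ that adjust the parities in (i). Each piece has its own element $u$. All the $u$ and $t_1,t_2,t_3$ are chosen independently and uniformly in $G$. We claim that with positive probability the following hold.
\begin{itemize}
\item[(R1)] The listed points are distinct and pairwise non-adjacent.
\item[(R2)] $Tg\subseteq T_\nu$ implies $g=1$.
\item[(R3)] If $\omega,\omega'$ lie in different pieces and $\omega g,\omega'g\in S$, then $\omega g,\omega'g$ lie in the same two pieces, one in each.
\end{itemize}
An equation in which some random element occurs exactly once holds with probability $1/|G|$. So it suffices to show that a failure implies one of $O(\log^8|G|)$ such equations.

For (R1), if $(l,x)$ and $(l',x')$ are equal or adjacent, then $x'x^{-1}$ lies in a fixed set of size $O(1)$. In $x'x^{-1}$ some $u$ occurs once if the pieces differ, and otherwise some $t_a$ occurs once.

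For (R2) assume (R1), let $t_4$ be the second coordinate of $\omega_\nu$, and write $t_ag=t_{f(a)}$. If $g\ne1$, then $f:\{1,2,3\}\to\{1,2,3,4\}$ is injective without fixed points. Choose $a$ and $b$ with $\{a,f(a),b\}=\{1,2,3\}$. Then $t_b$ occurs once in $t_a^{-1}t_{f(a)}=t_b^{-1}t_{f(b)}$.

For (R3), the second coordinates of the four points satisfy $x'x^{-1}=y'y^{-1}$. If (R3) fails, one of the two elements $u$ on the left is missing on the right. This proves the claim.

Fix such a choice. Then $16M+6i\le|S_i|\le16M+6i+4$, so the sizes are as stated. Suppose that $Sg=S$. There are at least three pieces, so $g$ fixes each of them by (R3). Then $g=1$ by (R2), which proves (ii).

For $Z\subseteq X$ let $N(Z):=|\{g\in G\mid Zg\subseteq S\}|$ be the number of translates of $S$ that contain $Z$. If some $Zg\subseteq S$ meets two pieces, then by (R3) one point of $Z$ has at most $8$ possible images, so $N(Z)\le8$. Consequently a $4$-set $Z$ has $N(Z)>8$ exactly when it is a translate of some $T_\nu$, and then $N(Z)=M_\nu$ by (R2). Also $N(T)>4M$. A $3$-set $Z$ that is not a translate of $T$ has $N(Z)\le4M$, since each of the $M$ pieces of size $4$ contributes at most $4$.

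A permutation $\tau$ as in (iii) preserves $N$. So it permutes the translates of $T$, and those of each $T_\nu$. By (R2) we can define $\sigma\in\Sym(G)$ by $(Tx)\tau=T(x\sigma)$. The set $(T_\nu x)\tau$ is a translate of $T_\nu$ that contains $T(x\sigma)$, so it is $T_\nu(x\sigma)$, again by (R2). Hence $(\omega_\nu x)\tau=\omega_\nu(x\sigma)$ for all $\nu$ and $x$. This means that $(l,x)\tau=(l,x\sigma)$ for all $l$, and that $(hx)\sigma=h(x\sigma)$ for all generators $h$. Thus $\tau\in G$.
\end{proof}

\begin{lemma}\label{squares}
Let $\gamma$ be the larger of the number of squares in $G$ and the number of solutions of $g^2=1$. Then $|G|\le\gamma^{2+6\log_2\gamma}$. In particular $\gamma$ grows faster than any power of $\log|G|$.
\end{lemma}

\begin{proof}
Since $x^{-1}y^{-1}xy=(x^{-1})^2(xy^{-1})^2y^2$, every conjugacy class has at most $\gamma^3$ elements. Squaring is an endomorphism of a maximal abelian subgroup $H$, so $|H|\le\gamma^2$. Hence $H$ has at most $2\log_2\gamma$ generators. It is the intersection of their centralizers, so its index is at most $\gamma^{6\log_2\gamma}$.
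\end{proof}

\begin{proof}[Proof of Proposition \ref{bounded}]
Take $B$ and $\mathcal B$ from Lemma \ref{base}. Measure distances on $X$ in the graph that joins two points when they lie in a common word of $\mathcal B$. Let $\Gamma$ join distinct points at distance at most $3$. Its degrees are $O(1)$, so Lemma \ref{sets} provides sets $S_i$. Put $P:=\{1,\dots,r\}\times G$ and $a_{(i,g)}:=S_ig$. We have $F(X)=0$ and $\sum_gS_ig=X^{l_i}$, so (H1)--(H3) hold. The code $Y$ is spanned by words of weight at most $L$, for some $L=O(\log^2|G|)$.

We check the remaining hypothesis of Lemma \ref{aut}(i). Let $S=a_p$, and let $S'\in S+B$ with $|S'|\le|S|$. Each $\omega\in S$ lies in a word of $\mathcal B$. That word meets $S$ only in $\omega$, so it contains a point $\omega'\in S'$. Since $S$ is independent in $\Gamma$, the points $\omega'$ are distinct, and so they exhaust $S'$. For the same reason no word of $\mathcal B$ meets two of the sets $\{\omega,\omega'\}$. So each summand $\{\omega\}+\{\omega'\}$ of $S+S'$ is orthogonal to $\mathcal B$ and lies in $B$. Hence $\omega=\omega'$ and $S'=S$.

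Next let $p\in x\subseteq P$ with $|x|\le L$. For $g\ne1$ let $E_g$ be the graph with the edges $\{ph,pgh\}$, $h\in G$. Then $|xE_g|\le2L$. The neighbours of $pg$ are $p$ and $pg^2$, so $pg\in xE_g$ if $g^2=1$ or $pg^2\notin x$. At least $\gamma-L$ elements $g\ne1$ have this property. The space $\mathcal E$ of even invariant graphs has codimension at most $r$ in the space of all invariant graphs. Therefore
$$\dim(x\mathcal E)\ge\frac{\gamma-L}{2L}-r.$$
By Lemma \ref{squares} this exceeds $3L\log_2(k|G|+1)$ for large $|G|$. As $|W|\le(|X|+1)^L$, Lemmas \ref{adm} and \ref{short} give a $G$-invariant Type II code $C=C_U$ with $C^{[L]}=Y$.

Let $\pi\in\Aut(C)$. Then $\pi$ fixes $Y$, so it is compatible and $a_p\pi=a_{p\pi}$. The $S_i$ have distinct sizes, so $\pi$ permutes the translates of $S_1$ and acts on $X$ as an element of $G$. Multiplying by the inverse of this element, we may assume that $\pi$ is trivial on $X$, and hence on $P$. Then \eqref{key} gives $\varepsilon_p=0$ for all $p$, so $\pi=1$.
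\end{proof}

\section{The main results.}\label{results}

For an orbit $\Delta$ let $w(\Delta)$ be the least $w$ such that every submodule of $\F_2^\Delta$ can be generated by $w$ elements. Then $1\le w(\Delta)\le|\Delta|$, and $w(\Delta)=1$ if $|G|$ is odd. For $G\le\Sym_n$ put
$$\mu(G):=1+\sum_\Delta w(\Delta),$$
where the sum contains one orbit of each non-regular type that occurs. The multiplicities of the types play no role, so $\mu(G)$ is bounded in terms of $|G|$.

\begin{theorem}\label{main}
There is an absolute constant $c$ with the following property. Let $G\le\Sym_n$ have at least $c\,\mu(G)$ regular orbits. If $G$ satisfies (a), (b) and (c), then there is a Type II code $C$ of length $n$ with
$$\Aut(C)=GK(G).$$
Hence $G$ is the full automorphism group of a Type II code if and only if (a), (b), (c) and (d) hold.
\end{theorem}

\begin{proof}
By Theorem \ref{GNthm} and Lemma \ref{nec} it suffices to find a $G$-invariant Type II code with $\Aut(C)\le GK(G)$. Let $k$ be the number of regular orbits, and define $m$ by $5\le k-40m<45$. Let $X_2$ be the complement of $40m$ regular orbits.

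For every non-regular type $\Delta$ that occurs more than $40(8c_1+3)$ times, choose $m_\Delta\ge8c_1$ such that setting aside $40m_\Delta+8$ of these orbits leaves between $5$ and $84$ of them. There are two choices, and we take one with $m_\Delta\ne m$. Identify the orbits set aside with $\{1,\dots,40m_\Delta+8\}\times\Delta$. Let $\Omega'$ be the rest of $X_2$. Each type occurs at most $c_2$ times in $\Omega'$, for an absolute constant $c_2$.

The action on $\Omega'$ is faithful, and the number of removed orbits of each type is divisible by $8$. So (a), (b) and (c) hold on $\Omega'$, and $\Omega'$ carries a $G$-invariant Type II code $B'$. It contains $F':=F(\Omega')$. Using Corollary \ref{rigid}, define $G$-invariant codes on $X_2$ by
$$A:=F'\oplus\bigoplus_\Delta Q_0(m_\Delta)^{|\Delta|}\ \le\ B_2:=B'\oplus\bigoplus_\Delta Q(m_\Delta)^{|\Delta|}.$$
Each $Q_0(m_\Delta)$ contains the all ones vector, so $F(X_2)\le A$.

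The module $F'^\perp$ is the direct sum of the free module on the regular orbits of $\Omega'$ and a submodule of the permutation module on the other orbits. Projecting onto these orbits in turn shows that $F'^\perp$ has at most $c_2\mu(G)$ generators. Each type set aside contributes two copies of $\F_2^\Delta$ to $A^\perp/A$. So $A^\perp/A$ has $d\le(c_2+2)\mu(G)$ generators. One of them is a single point of a regular orbit, and by adding it where necessary we make all their weights odd.

For large $c$ we have $m\ge c_1d$ and $24m>c_2\mu(G)$. The stabilizer in $G$ of a component of $(F')^{[44]}$ has at most $c_2\mu(G)$ orbits on its support, because $G$ has at most that many on $\Omega'$. By Lemma \ref{seed} such a component is not equivalent to $Y(m)$. The other components of $A^{[44]}$ are codes $Y(m_\Delta)$ with $m_\Delta\ne m$. So Proposition \ref{core} gives a $G$-invariant Type II code $C$ of length $n$ with $\Aut(C)\le GK(A)$.

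Finally let $\pi\in K(A)$. It fixes $B_2$ and permutes its components. In a copy of $Q(m_\Delta)$ choose a word $x$ outside $Q_0(m_\Delta)$. Then $x\pi\in x+A$ meets the support of this copy. So $\pi$ fixes the copy, and by Corollary \ref{rigid} it fixes its support pointwise. Hence $\pi\in K(F')$, and $K(F')\le K(G)$ by Lemma \ref{twins}(ii).
\end{proof}

\begin{theorem}\label{three}
There is an absolute constant $n_0$ with the following property. Let $n\ge n_0$, and let $G\le\Sym_n$ be semiregular with at least three orbits. Then $G$ is the full automorphism group of a Type II code if and only if $8\mid n$ and $G\le\Alt_n$.
\end{theorem}

\begin{proof}
The conditions are necessary by Theorem \ref{GNthm}. Assume that they hold, and let $k$ be the number of orbits. If $k$ is even, then (b) is clear. If $k$ is odd, then $G$ contains an involution $t$, and the pairs $\{g,tg\}$ in each orbit span an invariant self-dual code. So (b) holds again. For odd $k$ the Sylow $2$-subgroups are not cyclic, since a generator would be an odd permutation.

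We have $\mu(G)=1$ and $K(G)=1$, so Theorem \ref{main} settles all $k\ge c$. Proposition \ref{bounded} settles each of the finitely many remaining values of $k$ once $n$ is large.
\end{proof}

The number three cannot be lowered. The extra symmetry in the next proof is familiar for double circulant codes (see \cite{AOS}).

\begin{proposition}\label{sharp}
Let $H$ be cyclic of order $N=2^a\ge4$. Let $G$ be either $H$ with two regular orbits, or $H\times C_2$ with one regular orbit. Then $G$ satisfies (a)--(d), but it is not the full automorphism group of a self-dual code.
\end{proposition}

\begin{proof}
The four conditions are immediate. In both cases a $G$-invariant self-dual code $C$ is a submodule of dimension $N$ in $R^2$, where $R=\F_2H\cong\F_2[u]/(u^N)$. By the elementary divisor theorem, $C=u^iRe_1\oplus u^{N-i}Re_2$ for some basis $e_1,e_2$ of $R^2$. So the determinant $x_1y_2+x_2y_1$ vanishes for all $x,y\in C$.

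Let the bar denote the linear extension of $h\mapsto h^{-1}$, and let $\theta$ be the coordinate permutation $(x_1,x_2)\mapsto(\overline{x_2},\overline{x_1})$. The coefficient of $1\in H$ in the determinant is $x\theta\cdot y$. Hence $C\theta=C^\perp=C$. Since $\theta$ inverts $H$, it does not lie in the abelian group $G$.
\end{proof}

\begin{remark}
Without semiregularity, even four regular orbits are not enough in large degree. Let $G$ be generated by a product of four disjoint $3$-cycles, with $8\mid n$. Then (a)--(d) hold. Every invariant self-dual code contains the binary image of a Hermitian self-dual code of length $4$ over $\F_4$. The latter has a word of weight $2$. So the binary code has a word of weight $4$, and hence an automorphism of order $2$.

We do not know whether $c\,\mu(G)$ in Theorem \ref{main} can be replaced by an absolute constant, and we have not classified the semiregular exceptions with one or two orbits. The constants $c$ and $n_0$ are effective but large, and the codes constructed here have small minimum distance.
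\end{remark}

\section{Applications.}

\begin{corollary}
Every finite group $G$ is isomorphic to the full automorphism group of a Type II code of length at most $(c+8)|G|$. If $|G|\ge n_0$, one can take the length $8|G|$. One can then also take $4|G|$ if $|G|$ is even, and $3|G|$ if $8$ divides $|G|$ and the Sylow $2$-subgroups of $G$ are not cyclic.
\end{corollary}

\begin{proof}
Apply Theorems \ref{main} and \ref{three} to multiples of the regular action. This action contains an odd permutation only if the Sylow $2$-subgroups are cyclic and non-trivial.
\end{proof}

The last condition is the one under which $\F_2G$ contains a Type II ideal \cite{ST,MW}. For large groups it therefore also decides whether $(\F_2G)^3$ contains a Type II submodule with no automorphisms outside $G$.

For an arbitrary permutation group, Theorem \ref{main} gives a complete answer once regular orbits are added.

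\begin{corollary}
Let $G\le\Sym_n$ be arbitrary, and let $8j\ge c\,\mu(G)$. The group $G$, acting with $8j$ additional regular orbits, is the full automorphism group of a Type II code if and only if the original action satisfies (a), (b), (c) and $K(G)=1$.
\end{corollary}

\begin{proof}
The additional orbits change none of (a), (b), (c) and $\mu(G)$. By Lemma \ref{twins}(i) they do not change $K(G)$ either, and (d) becomes $K(G)=1$.
\end{proof}

Finally we consider automorphisms of prime order, where the number of fixed points is unrestricted.

\begin{corollary}
Let $g\in\Sym_n$ have prime order $p$, with $f$ fixed points and $k\ge2c$ cycles of length $p$. Then $\langle g\rangle$ is the full automorphism group of a Type II code if and only if $8\mid n$ and one of the following holds.
\begin{itemize}
\item[(i)] $p=2$, $k$ is even and $f\ne4$.
\item[(ii)] $p$ is odd, and $k$ is even or $2$ has odd order modulo $p$.
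\end{itemize}
\end{corollary}

\begin{proof}
Let $G=\langle g\rangle$ and $8\mid n$. We have $\mu(G)\le2$, so Theorem \ref{main} applies.

For $p=2$ condition (b) holds, and (c) says that $k$ is even. Then $4\mid f$. By Lemma \ref{twins}(i) and the example before it, $K(G)=1$ if and only if $f\ne4$.

For odd $p$ conditions (c) and (d) hold, and the trivial module has even multiplicity $k+f$. The non-trivial simple modules have multiplicity $k$, and they are self-dual exactly when $2$ has even order modulo $p$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AOS} A. Alahmadi, F. \"Ozdemir and P. Sol\'e, On self-dual double circulant codes, \emph{Des. Codes Cryptogr.} 86 (2018) 1257--1265.
\bibitem{Ba} L. Babai, Finite digraphs with given regular automorphism groups, \emph{Period. Math. Hungar.} 11 (1980) 257--270.
\bibitem{BT} E. Bayer-Fluckiger and L. Taelman, Automorphisms of even unimodular lattices and equivariant Witt groups, \emph{J. Eur. Math. Soc.} 22 (2020) 3467--3490.
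\bibitem{CHK} N. Chigira, M. Harada and M. Kitazume, Permutation groups and binary self-orthogonal codes, \emph{J. Algebra} 309 (2007) 610--621.
\bibitem{CS} J. H. Conway and N. J. A. Sloane, A new upper bound on the minimal distance of self-dual codes, \emph{IEEE Trans. Inform. Theory} 36 (1990) 1319--1333.
\bibitem{DFS} J.-L. Du, Y.-Q. Feng and P. Spiga, A classification of the $m$-graphical regular representation of finite groups, arXiv:1901.07133.
\bibitem{GN} A. G\"unther and G. Nebe, Automorphisms of doubly-even self-dual binary codes, \emph{Bull. London Math. Soc.} 41 (2009) 769--778; arXiv:0810.3787.
\bibitem{Ho} G. H\"ohn, Self-dual codes over the Kleinian four group, \emph{Math. Ann.} 327 (2003) 227--255.
\bibitem{JF} P. Jin and Y. Fan, Hyperbolic modules of finite group algebras over finite fields of characteristic two, arXiv:1409.3639.
\bibitem{Kim} J.-L. Kim, New extremal self-dual codes of lengths 36, 38, and 58, \emph{IEEE Trans. Inform. Theory} 47 (2001) 386--393.
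\bibitem{LS} P.-H. Leemann and M. de la Salle, Cayley graphs with few automorphisms, arXiv:1812.02199.
\bibitem{MW} C. Mart\'inez-P\'erez and W. Willems, Self-dual codes and modules for finite groups in characteristic two, \emph{IEEE Trans. Inform. Theory} 50 (2004) 1798--1803.
\bibitem{OP} H. Oral and K. T. Phelps, Almost all self-dual codes are rigid, \emph{J. Combin. Theory Ser. A} 60 (1992) 264--276.
\bibitem{Ph} K. T. Phelps, Every finite group is the automorphism group of some linear code, \emph{Congr. Numer.} 49 (1985) 139--141.
\bibitem{ST} N. J. A. Sloane and J. G. Thompson, Cyclic self-dual codes, \emph{IEEE Trans. Inform. Theory} 29 (1983) 364--366.
\end{thebibliography}

\end{document}
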